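\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Strichartz estimates for time-periodic potentials]
{A short proof of Strichartz estimates for time-periodic $L^{n/2}$ potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goldberg's Strichartz estimate for the Schr\"odinger
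equation with a complex time-periodic potential in $L^{n/2}_xL^\infty_t$,
$n\ge3$, where embedded and threshold eigenvalues are allowed.  No expansion
of the resolvent near an eigenvalue is needed.  A conservation law confines
the solution to a fixed subspace on which the Birman--Schwinger operator is
injective at every quasi-energy, and compactness turns injectivity into a
uniform bound.  The only substantial input is the endpoint Strichartz
estimate for the free equation.  One of the three original hypotheses on the
eigenfunctions turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

In dimensions $n\ge3$, a free Schr\"odinger wave with data in $L^2(\R^n)$
belongs to $L^2_tL^{2n/(n-2)}_x$ globally in time~\cite{KT}.
Goldberg~\cite{G} extended this estimate to the problem
\begin{equation}\label{eq:Schr}
(i\partial_t-\Delta+V(t,x))u=0,\qquad u(0)=f\in L^2(\R^n),
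\end{equation}
where $V\in L^{n/2}_xL^\infty_t$ is complex valued, $2\pi$-periodic in $t$,
and of arbitrary size.  His theorem permits eigenvalues inside the continuous
spectrum and at its thresholds, and most of its proof is devoted to the
singularities that eigenvalues create.  The purpose of this paper is to prove
the theorem without analyzing those singularities.

We begin with the spectral notions of~\cite{G}.  Set
\[
w(x)=\|V(\,\cdot\,,x)\|_\infty^{1/2}\in L^n(\R^n),\qquad
\HH=L^2([0,2\pi]\times\R^n).
\]
Call $\phi$ \emph{$\lambda$-quasiperiodic} if
$\phi(t+2\pi)=e^{2\pi i\lambda}\phi(t)$.  Such a function will be identified
with its restriction to $0\le t\le2\pi$.  The bound states are the elements of
\[
N_\lambda=N_\lambda(V)=\{\phi\ \text{$\lambda$-quasiperiodic}:\
\phi,\,w\phi\in\HH,\ \ (i\partial_t-\Delta+V)\phi=0\},
\]
the equation being taken in the sense of distributions.  Thus
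$e^{-i\lambda t}N_\lambda$ is the eigenspace at $\lambda$ of the Floquet
Hamiltonian $K=i\partial_t-\Delta+V$ on $\T\times\R^n$, where $\T=\R/2\pi\Z$.
Write $\overline K$ for the Floquet Hamiltonian with potential $\overline V$,
and put $\tilde N_\lambda=N_{\bar\lambda}(\overline V)$.  Bound states are
continuous in time with values in $L^2(\R^n)$ (Lemma~\ref{lem:local}).  The
values at $t=0$ of the elements of $N_\lambda$ and $\tilde N_\lambda$ form
subspaces $X_\lambda$ and $\tilde X_\lambda$ of $L^2(\R^n)$.  All four spaces
depend only on $\lambda$ modulo $\Z$.

Resonances are defined through the retarded propagator
\begin{equation}\label{eq:U}
U^+F(t)=\int_0^\infty e^{-is\Delta}F(t-s)\,ds.
\end{equation}
When $F$ is $\lambda$-quasiperiodic with $\lambda$ real, one inserts a factor
$e^{-\eps s}$ and lets $\eps\downarrow0$; see Corollary~\ref{cor:boundary}.
For $\im\lambda\le0$ let
\[
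M_\lambda=M_\lambda(V)=\{\phi\ \text{$\lambda$-quasiperiodic}:\
w\phi\in\HH,\ \ \phi=iU^+V\phi\}.
\]
A real number $\lambda$ is a \emph{resonance} of $K$ if
$M_\lambda\not\subset\HH$.

\begin{theorem}\label{thm:main}
Let $n\ge3$, and let $V\in L^{n/2}_xL^\infty_t$ be $2\pi$-periodic in $t$.
Assume that neither $K$ nor $\overline K$ has a real resonance, and that for
every eigenvalue $\lambda\in\C$ of $K$,
\begin{itemize}
\item[(H1)] $e^{-i\bar\lambda t}\tilde N_\lambda\subset
L^{\frac{2n}{n+2}}(\R^n;L^2(\T))+\la x\ra^{-1}L^2(\T\times\R^n)$,
\item[(H2)] no nonzero element of $X_\lambda$ is orthogonal to
$\tilde X_\lambda$.
\end{itemize}
Then $K$ and $\overline K$ have finitely many eigenvalues in $\C/\Z$, each of
finite multiplicity.  For every $f\in L^2(\R^n)$ orthogonal to
$\tilde X=\bigoplus_{\lambda\in\C/\Z}\tilde X_\lambda$, the
problem~\eqref{eq:Schr} has exactly one weak solution in
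$L^2_tL^{2n/(n-2)}_x$, and
\begin{equation}\label{eq:main}
\|u\|_{L^2(\R;L^{2n/(n-2)}(\R^n))}+\|u\|_{C_b(\R;L^2(\R^n))}\les\|f\|_2.
\end{equation}
\end{theorem}

\begin{remark}
This contains Theorem~1 of~\cite{G}.  Hypothesis (H1) is the half of
condition (C1) there which concerns $\tilde N_\lambda$.  Hypothesis (H2)
follows from (C3), the bijectivity of the orthogonal projection
$X_\lambda\to\tilde X_\lambda$.  Condition (C2), which places $X_\lambda$ and
$\tilde X_\lambda$ in $\la x\ra^{-1}L^2+W^{1,2n/(n+2)}$, is not needed.
\end{remark}

\begin{remark}
The requirement $w\phi\in\HH$ in the definition of $N_\lambda$ gives a meaning
to $V\phi$.  It is implicit in~\cite{G}, where $e^{-i\lambda t}wN_\lambda$ is
identified with the kernel of an operator on $L^2(\T\times\R^n)$.  Our
definition of a resonance is the one in Section~3 of that paper.  It refers to
one direction of time only, and Lemma~\ref{lem:reversal} shows that this
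suffices for both.
\end{remark}

\begin{corollary}
Let $V\in L^{n/2}_xL^\infty_t$ be real valued and $2\pi$-periodic.  If $K$ has
no real resonance and its eigenfunctions satisfy {\rm(H1)},
then~\eqref{eq:main} holds for all $f$ orthogonal to every $X_\lambda$.
\end{corollary}

\begin{proof}
The $L^2$ norm is conserved (Lemma~\ref{lem:local}), so eigenvalues are real
and $\tilde X_\lambda=X_\lambda$.  This gives (H2).
\end{proof}

We know of no earlier proof of Goldberg's full theorem other than the
original one.  That proof starts from uniform Sobolev inequalities and kernel
bounds for the free resolvent.  It determines the pole of the inverse
Birman--Schwinger operator at each eigenvalue, first off the real axis and
then on it, where a new weighted resolvent estimate is required.  It then
computes the effect of each pole on the solution, and controls the result by a
discrete-time smoothing inequality derived from Fourier restriction theory.
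None of these steps occurs below.

Related later results cover different ground.  Beceanu~\cite{B} and
Mizutani~\cite{M} treat time-independent potentials in a weak-$L^{n/2}$ class.
The former paper also allows complex and moving potentials in $\R^3$, but
excludes eigenvalues from the continuous spectrum.  Threshold eigenvalues of
time-independent potentials in $\R^3$ are studied further in~\cite{G2}.
Soffer and Wu~\cite{SW} obtain local decay for localized potentials that are
quasiperiodic in time, starting from asymptotic completeness.

Several ingredients of our argument are borrowed.  From~\cite{G} we keep the
general framework: factor $V$, take a Fourier transform over the periods, and
apply the Fredholm alternative.  The conserved pairing between solutions for
$V$ and $\overline V$ is also used there, to compute the poles.  The Floquet
formalism goes back to Yajima~\cite{Y} and Howland~\cite{H}.  Integrating the
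dispersive bound between weights is a device of Kato~\cite{K}, and the passage
from weighted $L^2$ bounds to Strichartz estimates is that of Rodnianski and
Schlag~\cite{RS}.  Our use of Lorentz spaces follows~\cite{B,M}.  Estimating a
resolvent only on the complement of an eigenspace is familiar in Mourre theory
as the reduced limiting absorption principle~\cite{GJ,FMS}.

\smallskip
The simplification comes from adapting the factorization of $V$ to the
eigenfunctions.  Hypothesis (H1) allows us to enlarge $w$ to a weight $\rho$,
still of critical scaling, with $\rho^{-1}\tilde N_\lambda\subset\HH$.  If
$f\perp\tilde X$, the conserved pairing shows that the restriction of $\rho u$
to each period lies in the orthogonal complement $\HH_0$ of these spaces.  The
generating function $G(\zeta)$ of the restrictions solves an equation
$T(\zeta)G(\zeta)=h(\zeta)$, where $h$ comes from the free evolution and
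$T(\zeta)-I$ is compact and continuous on the closed unit disc.  By (H2), every
$T(\zeta)$ is injective on $\HH_0$.  Hence $\|G(\zeta)\|\les\|h(\zeta)\|$
uniformly, and Parseval's identity finishes the proof.

\section{Weights, Compactness, and Continuity}

Let $E=L^{\frac{2n}{n+2},2}(\R^n)$ and $E'=L^{\frac{2n}{n-2},2}(\R^n)$ be the
indicated Lorentz spaces, and note that $E'\subset L^{\frac{2n}{n-2}}(\R^n)$.
We use the endpoint theorem of Keel and Tao~\cite[Theorem 10.1]{KT} in the
following form (see also~\cite{Ha}): the maps
\begin{equation}\label{eq:KT}
\begin{aligned}
f\mapsto e^{-it\Delta}f&:\quad L^2(\R^n)\to L^2(\R;E')\cap C_b(\R;L^2),\\
U^+&:\quad L^2(\R;E)\to L^2(\R;E')\cap C_b(\R;L^2)
\end{aligned}
\end{equation}
are bounded.  By H\"older's inequality for Lorentz spaces~\cite{O},
multiplication by $\rho\in L^{n,\infty}(\R^n)$ maps $L^2$ to $E$ and $E'$ to
$L^2$, with norms $\les\|\rho\|_{n,\infty}$.  In particular
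\begin{equation}\label{eq:sandwich}
\|\rho_1U^+\rho_2g\|_{L^2(\R^{1+n})}\les
\|\rho_1\|_{n,\infty}\|\rho_2\|_{n,\infty}\|g\|_{L^2(\R^{1+n})}.
\end{equation}

By a \emph{solution} of~\eqref{eq:Schr} we mean a function $u$ with
$wu\in L^2_{\rm loc}(\R;L^2)$ and
\begin{equation}\label{eq:Duhamel}
u(t)=e^{-it\Delta}f+i\int_0^te^{-i(t-s)\Delta}V(s)u(s)\,ds.
\end{equation}
Any weak solution in $L^2_tL^{2n/(n-2)}_x$ is of this kind, by H\"older's
inequality and uniqueness for the free equation in tempered distributions.
The next lemma is routine, and its proof is deferred to
Section~\ref{sec:local}.

\begin{lemma}\label{lem:local}
For each $f\in L^2$ there is exactly one solution, and it belongs to
$C(\R;L^2)\cap L^2_{\rm loc}(\R;E')$.  Every element of $N_\lambda$ is a
solution.  If $u$ and $v$ are solutions for the potentials $V$ and
$\overline V$ respectively, then $\la u(t),v(t)\ra_{L^2(\R^n)}$ is constant.
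\end{lemma}

Inner products are conjugate-linear in the second entry.  For
$\tilde\phi\in\tilde N_\lambda$ we have
$\tilde\phi(t)=e^{-2\pi ik\bar\lambda}\tilde\phi(t+2\pi k)$, so every solution
$u$ satisfies
\begin{equation}\label{eq:pairing}
\la u(t+2\pi k),\tilde\phi(t)\ra=e^{2\pi ik\lambda}\la u(0),\tilde\phi(0)\ra,
\qquad t\in\R,\ k\in\Z.
\end{equation}

Let $\WW$ be the closure in $L^{n,\infty}(\R^n)$ of the real bounded functions
of compact support.  It contains every real function in $L^n$.  A
\emph{weight} is a function $\rho\in\WW$ with $\rho\ge w+e^{-|x|}$.  The second
term only serves to make $1/\rho$ locally bounded.

\begin{lemma}\label{lem:weight}
Every finite-dimensional subspace of
$L^{\frac{2n}{n+2}}(\R^n;L^2[0,2\pi])+\la x\ra^{-1}\HH$ is contained in
$\rho\HH$ for some weight $\rho$.
\end{lemma}

\begin{proof}
It is enough to find, for a single $\psi$ in either summand, a nonnegative
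$\sigma\in\WW$ with $\psi\in\sigma\HH$.  We then add finitely many such
functions to $w+e^{-|x|}$.

If $a(x)=\|\psi(\,\cdot\,,x)\|_2$ lies in $L^{2n/(n+2)}$, take
$\sigma=a^{2/(n+2)}\in L^n$.  Then $\|\psi/\sigma\|_\HH^2=\int a^{2n/(n+2)}$,
where $0/0=0$.  If instead $\la x\ra\psi\in\HH$, choose radii
$R_j\uparrow\infty$, $j\ge1$, with
$\|\la x\ra\psi\,1_{|x|>R_j}\|_\HH\le4^{-j}$, and take
\[
\sigma=\sum_{j\ge0}2^{-j}\la x\ra^{-1}1_{|x|\le R_{j+1}}.
\]
The series converges in $\WW$ because $\la x\ra^{-1}\in L^{n,\infty}$.  We have
$|\psi/\sigma|\le\la x\ra|\psi|$ for $|x|\le R_1$, and the norm of
$\psi/\sigma$ on the shell $R_j<|x|\le R_{j+1}$ is at most $2^{-j}$.
\end{proof}

Next we cut $\rho U^+\rho$ into periods.  For $\rho\in\WW$ and $k\ge0$ define
an operator on $\HH$ by
\begin{equation}\label{eq:Ak}
A_kg(t)=\rho\int_0^{2\pi}1_{s<t+2\pi k}\,
e^{-i(t+2\pi k-s)\Delta}\rho g(s)\,ds.
\end{equation}
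These operators are uniformly bounded by~\eqref{eq:sandwich}, so
$A(\zeta)=\sum_{k\ge0}\zeta^kA_k$ is holomorphic in the open unit disc $\D$.
The parameters $\zeta$ and $\lambda$ will always be related by
\[
\zeta=e^{-2\pi i\lambda},
\]
so that $\im\lambda\le0$ corresponds to $0<|\zeta|\le1$.  If $g\in\HH$ is
extended $\lambda$-quasiperiodically, then $g(t-2\pi k)=\zeta^kg(t)$.  For
$\im\lambda<0$ it follows that
\begin{equation}\label{eq:symbol}
\rho U^+\rho g=A(\zeta)g\qquad\text{on }[0,2\pi]\times\R^n.
\end{equation}

\begin{proposition}\label{prop:compact}
For each $\rho\in\WW$, the family $A(\zeta)$ extends to a norm-continuous
family of compact operators on the closed disc $\overline\D$.
\end{proposition}

\begin{proof}
Let $\im\lambda<0$.  The $L^2$ norm of a $\lambda$-quasiperiodic function over
$\{t\le2\pi\}$ is $(1-|\zeta|^2)^{-1/2}$ times its norm in $\HH$.  The operator
$U^+$ preserves quasiperiodicity, and its output for $t\le2\pi$ depends only on
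its input for $t\le2\pi$.  Applying~\eqref{eq:sandwich} to $1_{t\le2\pi}\,g$ and
cancelling the common factor gives
\[
\|\rho_1U^+\rho_2g\|_\HH\les\|\rho_1\|_{n,\infty}\|\rho_2\|_{n,\infty}\|g\|_\HH
\]
for $\lambda$-quasiperiodic $g$, uniformly in $\lambda$.
By~\eqref{eq:symbol}, convergence of $\rho$ in $\WW$ therefore implies norm
convergence of $A(\zeta)$, uniformly on $\D$.  So we may assume that $\rho$ is
bounded and compactly supported.

The integral kernel of $A_k$ is bounded by
$|\rho(x)\rho(y)|\,|t+2\pi k-s|^{-n/2}$.  For $k\ge2$ its Hilbert--Schmidt norm
is thus $O(k^{-n/2})$, which is summable since $n\ge3$.  For $k=0,1$, the part
of~\eqref{eq:Ak} where $t+2\pi k-s<\delta$ has norm at most
$\delta\|\rho\|_\infty^2$, by unitarity and Young's inequality, and the
remaining part is Hilbert--Schmidt.  Hence every $A_k$ is compact and
$\sum_k\|A_k\|<\infty$.
\end{proof}

\begin{corollary}\label{cor:boundary}
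Let $\rho$ be a weight, let $\im\lambda\le0$, and extend $g\in\HH$
$\lambda$-quasiperiodically.  Then $U^+\rho g$ is defined in
$L^2_{\rm loc}(\R^{1+n})$, satisfies~\eqref{eq:symbol}, and solves
$(i\partial_t-\Delta)U^+\rho g=i\rho g$.
\end{corollary}

\begin{proof}
Only real $\lambda$ needs comment.  With $e^{-\eps s}$ inserted
in~\eqref{eq:U} we obtain $v_\eps=e^{-\eps t}U^+(e^{\eps t}\rho g)$, which
solves $(i\partial_t-\Delta+i\eps)v_\eps=i\rho g$.  By~\eqref{eq:symbol} at
$\lambda-i\eps$,
\[
\rho v_\eps=e^{-\eps t}A(e^{-2\pi\eps}\zeta)e^{\eps t}g\to A(\zeta)g
\quad\text{in }\HH.
\]
Since $1/\rho$ is locally bounded, $v_\eps$ converges in $L^2_{\rm loc}$, and
we may pass to the limit in the equation.
\end{proof}

\section{Kernels and Lower Bounds}

Given a weight $\rho$, write $V=\rho^2z$ with $|z|\le1$ and define the
Birman--Schwinger operator
\[
T(\zeta)=T_V(\zeta)=I-iA(\zeta)z,\qquad\zeta\in\overline\D.
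\]
It is a compact perturbation of the identity on $\HH$.  We first identify its
kernel.

\begin{lemma}\label{lem:kernel}
For every weight $\rho$, the operator $T(0)$ is invertible, and
\[
\ker T(\zeta)=\rho M_\lambda\supset\rho N_\lambda\qquad(\im\lambda\le0).
\]
Moreover $M_\lambda\ne N_\lambda$ exactly when $\lambda$ is a real resonance.
\end{lemma}

\begin{proof}
If $T(0)g=0$, then $g/\rho$ solves~\eqref{eq:Duhamel} on $[0,2\pi]$ with $f=0$.
So $g=0$, and $T(0)$ is invertible by the Fredholm alternative.

Let $\phi$ be $\lambda$-quasiperiodic with $w\phi\in\HH$.  Then
$z\rho\phi=V\phi/\rho\in\HH$, and by~\eqref{eq:symbol} the equation
$\phi=iU^+V\phi$ is equivalent to $\rho\phi=iA(\zeta)z\rho\phi$.  This proves
$\ker T(\zeta)=\rho M_\lambda$.

Now let $\phi\in N_\lambda$.  By Lemma~\ref{lem:local}, $g=\rho\phi$ lies in
$\HH$, and Duhamel's formula from the initial time $-2\pi m$ reads
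\[
g=\zeta^m\rho\,e^{-i(t+2\pi m)\Delta}\phi(0)+i\sum_{k=0}^m\zeta^kA_kzg.
\]
The first term tends to zero in $\HH$ as $m\to\infty$, because
$\rho\,e^{-it\Delta}\phi(0)\in L^2(\R^{1+n})$ by~\eqref{eq:KT}.  Thus
$\sum_k\zeta^kA_kzg$ converges, and by Abel's theorem its sum is
$\lim_{r\uparrow1}A(r\zeta)zg=A(\zeta)zg$.  Hence $T(\zeta)g=0$.

Finally, elements of $M_\lambda$ solve the differential equation by
Corollary~\ref{cor:boundary}, so $N_\lambda=M_\lambda\cap\HH$.  If
$\im\lambda<0$ and $\phi\in M_\lambda$, then $1_{t\le2\pi}V\phi\in L^2(\R;E)$,
so $\phi\in\HH$ by~\eqref{eq:KT}.
\end{proof}

The next lemma will take care of $\overline K$ and of negative times.  For a
function on $\R^{1+n}$ write $u^\flat(t,x)=\overline{u(-t,x)}$.  If $u$ is a
solution for $V$, then $u^\flat$ is a solution for $V^\flat$, and consequently
\begin{equation}\label{eq:flat}
N_\lambda(V^\flat)=N_{\bar\lambda}(V)^\flat,\qquad
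\tilde N_\lambda(V^\flat)=\tilde N_{\bar\lambda}(V)^\flat.
\end{equation}

\begin{lemma}\label{lem:reversal}
Suppose there are no real resonances for the potentials $V$ and $\overline V$.
Then there are none for $V^\flat$ and $\overline V^{\,\flat}$, and
$\dim\tilde N_\lambda=\dim N_\lambda<\infty$ for all $\lambda\in\C$.
\end{lemma}

\begin{proof}
Use one weight for all four potentials, and let
$Jg(t)=\overline{g(2\pi-t)}$.  A change of variables in~\eqref{eq:Ak} shows
that $JA_kJ=A_k^*$.  Therefore
\[
JT_{V^\flat}(\zeta)J=I+iA(\zeta)^*z,\qquad
T_{\overline V}(\zeta)^*=I+izA(\zeta)^*.
\]
Operators of the form $I+BC$ and $I+CB$ have kernels of equal dimension, and
$T_{\overline V}(\zeta)$ is Fredholm of index zero.  So for $\im\lambda\le0$,
Lemma~\ref{lem:kernel} gives
\[
\dim N_{\bar\lambda}(V)=\dim N_\lambda(V^\flat)\le\dim M_\lambda(V^\flat)
=\dim M_\lambda(\overline V)=\dim N_\lambda(\overline V)<\infty.
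\]
The same chain holds with $V$ and $\overline V$ interchanged.  In both chains
the sign $\le$ is an equality.  For $\im\lambda<0$ this is part of
Lemma~\ref{lem:kernel}, and for real $\lambda$ the two chains are opposite
inequalities between the same two numbers.  Both assertions follow.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{thm:main}.  By
Lemma~\ref{lem:reversal}, $\tilde N_\lambda=\{0\}$ whenever $N_\lambda=\{0\}$,
so (H1) and (H2) hold for every $\lambda\in\C$.  By Lemma~\ref{lem:weight}, any
finite collection of the spaces $\tilde N_\lambda$ lies in $\rho\HH$ for a
suitable weight.  If $\tilde N_\lambda\subset\rho\HH$, then
integrating~\eqref{eq:pairing} over a period gives
\begin{equation}\label{eq:orth}
\big\la\rho u(\,\cdot+2\pi k),\,\rho^{-1}\tilde\phi\big\ra_\HH
=2\pi e^{2\pi ik\lambda}\la u(0),\tilde\phi(0)\ra
\end{equation}
for every solution $u$ and every $\tilde\phi\in\tilde N_\lambda$.  The
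following lemma replaces the analysis of poles.

\begin{lemma}\label{lem:lower}
Let $\im\lambda_0\le0$, and let $\rho$ be a weight with
$\tilde N_{\lambda_0}\subset\rho\HH$.  There is a constant $C$ such that
\[
\|g\|_\HH\le C\|T(\zeta)g\|_\HH\qquad
\text{for all }g\perp\rho^{-1}\tilde N_{\lambda_0}
\]
and all $\zeta$ in a neighborhood of $\zeta_0=e^{-2\pi i\lambda_0}$ in
$\overline\D$.
\end{lemma}

\begin{proof}
Otherwise there are $\zeta_j\to\zeta_0$ and unit vectors
$g_j\perp\rho^{-1}\tilde N_{\lambda_0}$ with $T(\zeta_j)g_j\to0$.  By
Proposition~\ref{prop:compact}, $g_j=iA(\zeta_0)zg_j+o(1)$ has a convergent
subsequence.  Its limit is a unit vector of $\ker T(\zeta_0)$, so it equals
$\rho\phi$ for some $\phi\in N_{\lambda_0}$.  It is also orthogonal to
$\rho^{-1}\tilde N_{\lambda_0}$, so $\phi(0)\perp\tilde X_{\lambda_0}$
by~\eqref{eq:orth}.  Now (H2) gives $\phi(0)=0$, hence $\phi=0$, a
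contradiction.
\end{proof}

\begin{corollary}\label{cor:lower}
The set $Z=\{e^{-2\pi i\lambda}:\im\lambda\le0,\ N_\lambda\ne\{0\}\}$ is
finite.  There is a weight $\rho$ with $\tilde N_\lambda\subset\rho\HH$
whenever $\im\lambda\le0$.  If $\HH_0$ is the orthogonal complement in $\HH$ of
all the spaces $\rho^{-1}\tilde N_\lambda$ with $\im\lambda\le0$, then
\begin{equation}\label{eq:lower}
\|g\|_\HH\le C\|T(\zeta)g\|_\HH\qquad
\text{for all }g\in\HH_0,\ \zeta\in\overline\D.
\end{equation}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:kernel}, $Z$ is the set where $T(\zeta)$ is not invertible,
whichever weight is used.  In particular it avoids a neighborhood of $0$.  Fix
any other point $\zeta_0=e^{-2\pi i\lambda_0}$ of $\overline\D$, and a weight
with $\tilde N_{\lambda_0}\subset\rho\HH$.  Let $\phi\in N_\lambda$ with
$\zeta\in\overline\D\setminus\{\zeta_0\}$.  Taking $t=0$ and $k=1$
in~\eqref{eq:pairing} gives
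\[
(e^{2\pi i\lambda}-e^{2\pi i\lambda_0})\la\phi(0),\tilde\phi(0)\ra=0,
\qquad\tilde\phi\in\tilde N_{\lambda_0}.
\]
So $\rho\phi\in\ker T(\zeta)$ is orthogonal to $\rho^{-1}\tilde N_{\lambda_0}$,
by~\eqref{eq:orth}.  If $\zeta$ is close to $\zeta_0$, Lemma~\ref{lem:lower}
forces $\phi=0$.  Thus $Z$ has no accumulation point in $\overline\D$ and is
finite.

Only finitely many of the spaces $\tilde N_\lambda$ with $\im\lambda\le0$ are
therefore nonzero, and one weight serves for all of them.  With this
weight,~\eqref{eq:lower} holds near $\zeta=0$ by invertibility, and near every
other point of $\overline\D$ by Lemma~\ref{lem:lower}.  Finitely many of these
neighborhoods cover $\overline\D$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $f\perp\tilde X$, and let $u$ be the unique solution provided by
Lemma~\ref{lem:local}.  Take $\rho$, $Z$ and $\HH_0$ from
Corollary~\ref{cor:lower}.  For $k\ge0$ define $g_k,h_k\in\HH$ by
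\[
g_k(t)=\rho\,u(t+2\pi k),\qquad h_k(t)=\rho\,e^{-i(t+2\pi k)\Delta}f.
\]
Then $g_k\in\HH_0$ by~\eqref{eq:orth}, and $\sum_k\|h_k\|^2\les\|f\|_2^2$
by~\eqref{eq:KT}.  Duhamel's formula~\eqref{eq:Duhamel} becomes
\begin{equation}\label{eq:recursion}
g_k-i\sum_{j=0}^kA_{k-j}zg_j=h_k,\qquad k\ge0.
\end{equation}

Put $h(\zeta)=\sum_k\zeta^kh_k$.  The function
$G(\zeta)=T(\zeta)^{-1}h(\zeta)$ is holomorphic on $\D\setminus Z$, a connected
set containing $0$.  Its Taylor coefficients at $0$
satisfy~\eqref{eq:recursion}.  Since $T(0)$ is invertible, this recursion has
only one solution, so the coefficients are the $g_k$.  Hence $G$ takes values
in the closed subspace $\HH_0$ near $0$, and by the identity theorem it does so
on all of $\D\setminus Z$.  Now~\eqref{eq:lower} gives
\[
\|G(\zeta)\|\le C\|h(\zeta)\|,\qquad\zeta\in\D\setminus Z.
\]
The finitely many singularities of $G$ in $\D$ are therefore removable, and
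$G(\zeta)=\sum_k\zeta^kg_k$ throughout $\D$.  Parseval's identity on the circle
$|\zeta|=r<1$ yields
\[
\sum_{k\ge0}r^{2k}\|g_k\|^2\le C^2\sum_{k\ge0}r^{2k}\|h_k\|^2\les\|f\|_2^2.
\]
Letting $r\uparrow1$, we obtain
$\|\rho u\|_{L^2([0,\infty)\times\R^n)}\les\|f\|_2$.  Since $Vu=\rho z(\rho u)$,
it follows that $\|Vu\|_{L^2([0,\infty);E)}\les\|f\|_2$.
Then~\eqref{eq:Duhamel} and~\eqref{eq:KT} prove~\eqref{eq:main} on the halfline
$t\ge0$.

By Lemma~\ref{lem:reversal} and~\eqref{eq:flat}, the potential $V^\flat$ and the
data $\bar f$ also satisfy the hypotheses of the theorem.  The estimate just
proved, applied to $u^\flat$, is~\eqref{eq:main} for $t\le0$.
Corollary~\ref{cor:lower}, applied to $V$ and to $V^\flat$, shows that $K$ has
finitely many eigenvalues modulo $\Z$ in the closed lower and upper halfplanes
respectively.  By Lemma~\ref{lem:reversal} their multiplicities are finite, and
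the eigenvalues of $\overline K$ are their conjugates, with the same
multiplicities.  \qed

\begin{remark}
Multiplicity here means $\dim N_\lambda$.  The period map $u(0)\mapsto u(2\pi)$
has no generalized eigenvectors that could increase the count.  Indeed, if
$u(2\pi)-e^{2\pi i\lambda}u(0)$ lies in $X_\lambda$, then it is orthogonal to
$\tilde X_\lambda$ by~\eqref{eq:pairing}, and vanishes by (H2).
\end{remark}

\section{Local Theory}\label{sec:local}

It remains to prove Lemma~\ref{lem:local}.  The argument is standard and
relies only on~\eqref{eq:KT} and~\eqref{eq:sandwich}.

\begin{proof}[Proof of Lemma \ref{lem:local}]
Write $V=w^2z_0$ with $|z_0|\le1$, and let $w_m=\min(w,m)$.  By unitarity
and~\eqref{eq:sandwich}, the norm of $wU^+w$ on $L^2([0,\delta]\times\R^n)$ is
at most
\[
\delta m^2+C\|w\|_n\|w-w_m\|_n.
\]
This is less than $1/2$ if we choose $m$ large and then $\delta$ small.  On
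$[0,\delta]$ the equation $g=we^{-it\Delta}f+iwU^+wz_0g$ for $g=wu$ is then
uniquely solvable by a Neumann series.  The function
$u=e^{-it\Delta}f+iU^+wz_0g$ has the stated regularity by~\eqref{eq:KT}.  The
same $\delta$ works for every initial time and in both time directions.  This
gives global existence, and uniqueness on every interval containing $0$.

If $\phi\in N_\lambda$, then $V\phi\in L^2_{\rm loc}(\R;E)$.  Subtracting from
$\phi$ the integral term in~\eqref{eq:Duhamel} leaves a distributional solution
of the free equation in $L^2_{\rm loc}(\R;L^2)$.  Such a function has the form
$e^{-it\Delta}\Phi$ with $\Phi\in L^2$, so $\phi$ is a solution.

For the last assertion let $q=2n/(n-2)$ and $S=e^{\eps\Delta}$.  We have
$u,v\in L^2_{\rm loc}(\R;L^q)$ and
$Vu,\overline Vv\in L^2_{\rm loc}(\R;L^{q'})$, and $S$ maps $L^{q'}$ to $L^2$.
By~\eqref{eq:Duhamel}, $e^{it\Delta}Su(t)$ is locally absolutely continuous in
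$L^2$ with derivative $ie^{it\Delta}SVu$, and likewise for $v$ with
$\overline V$.  Hence
\[
\la Su(t),Sv(t)\ra\Big|_{t=a}^{t=b}
=i\int_a^b\Big(\la Vu,S^2v\ra-\la S^2u,\overline Vv\ra\Big)\,dt.
\]
As $\eps\downarrow0$, the contractions $S$ tend strongly to the identity on
$L^2$ and on $L^q$.  The right side tends to zero by dominated convergence, so
$\la u(a),v(a)\ra=\la u(b),v(b)\ra$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} M.~Beceanu, \emph{New estimates for a time-dependent Schr\"odinger
equation}, Duke Math. J. \textbf{159} (2011), 417--477.

\bibitem{FMS} J.~Faupin, J.~S.~M{\o}ller, and E.~Skibsted, \emph{Second order
perturbation theory for embedded eigenvalues}, arXiv:1006.5869.

\bibitem{G} M.~Goldberg, \emph{Strichartz estimates for the Schr\"odinger
equation with time-periodic $L^{n/2}$ potentials}, J. Funct. Anal.
\textbf{256} (2009), 718--746.  Numbering refers to arXiv:0708.1547.

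\bibitem{G2} M.~Goldberg, \emph{A dispersive bound for three-dimensional
Schr\"odinger operators with zero energy eigenvalues}, arXiv:0809.3631.

\bibitem{GJ} S.~Gol\'enia and T.~Jecko, \emph{A new look at Mourre's commutator
theory}, Complex Anal. Oper. Theory \textbf{1} (2007), 399--422.

\bibitem{Ha} S.~Hadama, \emph{An alternative proof of the Keel--Tao endpoint
Strichartz estimates}, arXiv:2610.40434.

\bibitem{H} J.~S.~Howland, \emph{Scattering theory for Hamiltonians periodic in
time}, Indiana Univ. Math. J. \textbf{28} (1979), 471--494.

\bibitem{K} T.~Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J.
Math. \textbf{120} (1998), 955--980.

\bibitem{M} H.~Mizutani, \emph{Uniform Sobolev estimates for Schr\"odinger
operators with scaling-critical potentials and applications},
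arXiv:1609.03253.

\bibitem{O} R.~O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke
Math. J. \textbf{30} (1963), 129--142.

\bibitem{RS} I.~Rodnianski and W.~Schlag, \emph{Time decay for solutions of
Schr\"odinger equations with rough and time-dependent potentials}, Invent.
Math. \textbf{155} (2004), 451--513.

\bibitem{SW} A.~Soffer and X.~Wu, \emph{Local decay estimates},
arXiv:2211.00500.

\bibitem{Y} K.~Yajima, \emph{Scattering theory for Schr\"odinger equations with
potentials periodic in time}, J. Math. Soc. Japan \textbf{29} (1977), 729--743.

\end{thebibliography}

\end{document}
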